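\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\w{\wedge}
\def\om{\omega}
\def\La{\Lambda}
\def\pa{\partial}
\def\dpp{\partial_+}
\def\dpm{\partial_-}
\def\s{\sigma}
\def\CP{\mathcal{P}}
\def\CH{\mathcal{H}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{\bf Ellipticity of the Primitive Complex\\ on Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Tseng and Yau that the primitive
forms on a symplectic manifold make up an elliptic complex. Exactness of the
symbol sequence is read off from the Pythagorean theorem, applied to the wedge
product of a covector with a primitive form. The argument needs no Lefschetz
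decomposition, no normal form for primitive forms and no spectral sequence. We
recover the finiteness, Hodge theory and duality of the primitive cohomologies,
and obtain the best ellipticity constant for the $\dpp$-Laplacian.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper revisits the primitive cohomologies introduced by Tseng and Yau in
\cite{TY}. On a complex manifold, the splitting $d=\pa+\bar\pa$ leads to the
Dolbeault complex. Tseng and Yau found a counterpart on any symplectic manifold
$(M^{2n},\om)$. On the space $\CP^k$ of primitive $k$-forms one has
\[
d=\dpp+\om\w\dpm~,\qquad \pa_\pm:\CP^k\to\CP^{k\pm1}~,
\]
and the two operators can be arranged in a single sequence,
\begin{equation}\label{complex}
\begin{array}{ccccccccc}
0&\longrightarrow&\CP^0&\xrightarrow{~\dpp~}&\CP^1&\xrightarrow{~\dpp~}
&\cdots&\xrightarrow{~\dpp~}&\CP^n\\[3pt]
&&&&&&&&\Big\downarrow\makebox[0pt][l]{$\scriptstyle\dpp\dpm$}\\[3pt]
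0&\longleftarrow&\CP^0&\xleftarrow{~\dpm~}&\CP^1&\xleftarrow{~\dpm~}
&\cdots&\xleftarrow{~\dpm~}&\CP^n
\end{array}
\end{equation}
Their main result is that \eqref{complex} is an elliptic complex, so that its
cohomologies are finite dimensional when $M$ is compact
\cite[Prop.~2.8, Cor.~2.9]{TY}.\footnote{The case $n=2$ is due to Smith
\cite{Smith}. The lower row is equivalent to the coeffective complex, which
Bouche \cite{Bouche} showed to be elliptic away from the middle degree. The full
complex was found independently by Eastwood and Seshadri and is also called the
Rumin--Seshadri complex; see \cite{BEGN,Eastwood}.}

To explain our proof, let us recall why the de Rham complex is elliptic. If
$\xi$ is a unit covector and $i_\xi$ is the adjoint of $\xi\w$, then
$|\mu|^2=|i_\xi\mu|^2+|\xi\w\mu|^2$. Hence no non-zero $\mu$ is killed by both
the symbol and its adjoint. Now let $\mu$ be primitive of degree $k$. The symbol
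$\s_+\mu$ of $\dpp$ is the orthogonal projection of $\xi\w\mu$ to the primitive
forms, and one more use of the Pythagorean theorem gives
\[
|\mu|^2=|i_\xi\mu|^2+|\s_+\mu|^2+\frac{1}{n-k+1}\,|i_{J\xi}\mu|^2~,
\]
where $J$ is a compatible almost complex structure. For $k<n$ the last term is
at most $\frac12|\mu|^2$, so the de Rham argument still works. The case $k=n$
follows by applying the case $k=n-1$ to $i_{J\xi}\mu$, and the lower row follows
by taking adjoints. This is the whole proof of ellipticity (Theorem
\ref{main} in Section 2).

Let us compare it with the earlier ones. Tseng and Yau start from the Lefschetz
decomposition, split a primitive form into four parts adapted to $\xi$, and list
the kernel and image of each symbol. The same normal form is used for the
filtered complexes of \cite{TTY}, and Tseng and Wang \cite{TW1,TW2} check by
explicit calculation that the symbols of the associated Laplacians are definite.
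The shortest proof we know is Eastwood's \cite{Eastwood}, which builds on
\cite{BEGN}. He joins two copies of the de Rham complex by $\om\w$, obtains
\eqref{complex} from a spectral sequence of this double complex, and deduces
ellipticity from the corresponding double complex of symbols.\footnote{The step
concerning symbols is written out in \cite[\S3]{Eastwood} for the parallel case
of $G_2$-structures. The total complex is the mapping cone studied in \cite{TT}.
This method also computes the cohomology of \eqref{complex} in de Rham terms,
which ours does not.} That argument takes as input the linear hard Lefschetz
theorem, which identifies the kernels and cokernels of $\om\w$ with primitive
forms. To reach the statement of \cite{TY}, one must also match the differentials
on two pages of the spectral sequence with $\dpp$, $\dpm$ and $\dpp\dpm$. Our
proof omits all of these steps. It works with the operators themselves, and the
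only symplectic linear algebra it needs is a pair of commutators, which we
verify.

Several ingredients are borrowed. The formulas for $\pa_\pm$, and the derivation
of their relations from $d^2=0$, come from \cite{TY}. The adjointness of the two
rows appears in \cite[Lemma~3.4]{TY} and in \cite{Eastwood}, and the fact that
$\dpp^*=d^*$ on primitive forms is recorded in \cite{TW1}. The weights $n-k$ and
$n-k+1$ in our estimate are familiar from Rumin's Laplacian in contact geometry
\cite{Rumin}. What we have not seen elsewhere is the derivation of exactness, in
every degree, from the one identity above.

No result of these papers is assumed. Section 2 uses only Darboux's theorem and
the existence of compatible metrics \cite{MS}. In Section 3 we add the standard
theorem on self-adjoint elliptic operators and deduce the finiteness, Hodge
decomposition and duality of the primitive cohomologies. Section 4 shows on a
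flat torus that our estimate is sharp. The local Poincar\'e lemmas and the
comparisons with other cohomologies in \cite{TY} are separate results and are
not treated here.

\section{The Primitive Complex}

We first work in a single cotangent space. We then construct the differential
operators and prove ellipticity. In this section $M$ need not be compact.

\subsection{Primitive forms at a point}

Fix a Riemannian metric compatible with $\om$. This means that each $T^*_xM$ has
an orthonormal basis $e_1,\dots,e_{2n}$ in which
$\om=\sum_j e_{2j-1}\w e_{2j}$. Define $J$ on covectors by
$\langle\xi,J\eta\rangle=\om^{-1}(\xi,\eta)$, so that $Je_{2j-1}=e_{2j}$ and
$Je_{2j}=-e_{2j-1}$. For a covector $\xi$, let $i_\xi$ be contraction with the
metric dual of $\xi$. It is the adjoint of $\xi\w$, and the rule
\begin{equation}\label{leibniz}
i_\eta(\xi\w\alpha)=\langle\eta,\xi\rangle\,\alpha-\xi\w i_\eta\alpha
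\end{equation}
gives the usual identity
\begin{equation}\label{derham}
|\xi|^2|\alpha|^2=|i_\xi\alpha|^2+|\xi\w\alpha|^2~.
\end{equation}

Let $L=\om\w$ and $\La=L^*=\sum_j i_{e_{2j}}i_{e_{2j-1}}$. The operator $\La$ is
contraction with $\om^{-1}$, so it does not depend on the metric. On $k$-forms
we have the two standard commutators
\begin{equation}\label{comm}
[\La,\,\xi\w\,]=i_{J\xi}~,\qquad\qquad [\La,L]=n-k~.
\end{equation}
For the first, \eqref{leibniz} gives
$[\,i_{e_{2j}}i_{e_{2j-1}},\,\xi\w\,]=\xi_{2j-1}\,i_{e_{2j}}-\xi_{2j}\,i_{e_{2j-1}}$,
and we sum over $j$. For the second, put $L_j=e_{2j-1}\w e_{2j}\w$. Then
$[L_l^*,L_j]=0$ for $l\neq j$, while $[L_j^*,L_j]$ multiplies a monomial by $1$,
$0$ or $-1$ according as it contains none, one or both of $e_{2j-1},e_{2j}$.
These numbers add up to $n-k$.

A form is \emph{primitive} if $\La$ kills it, or equivalently, if it is
orthogonal to $\im L$. Let $P^k$ be the space of primitive $k$-forms at $x$.
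Contractions commute with $\La$ and so preserve primitivity. By \eqref{comm},
\begin{equation}\label{Lnorm}
\La L\beta=(n-k)\,\beta\quad\text{and}\quad|L\beta|^2=(n-k)\,|\beta|^2
\qquad\text{for }\beta\in P^k~.
\end{equation}
In particular, $P^k=0$ for $k>n$, and $L$ is injective on $P^k$ for $k<n$.

\begin{lem}\label{split}
Let $0\le k\le n$ and $h=n-k+1$. For a covector $\xi$ and $\mu\in P^k$, define
$\s_\pm=\s_\pm(\xi)$ by
\begin{equation}\label{sdef}
\s_-\mu=\frac1h\,i_{J\xi}\mu~,\qquad\qquad \xi\w\mu=\s_+\mu+L\,\s_-\mu~.
\end{equation}
Then $\s_\pm\mu\in P^{k\pm1}$, the adjoint of $\s_+:P^{k-1}\to P^k$ is $i_\xi$,
and
\begin{equation}\label{key}
|\xi|^2|\mu|^2=|i_\xi\mu|^2+|\s_+\mu|^2+\frac1h\,|i_{J\xi}\mu|^2~.
\end{equation}
\end{lem}

\begin{proof}
The contraction $\s_-\mu$ is primitive. By \eqref{comm} and \eqref{Lnorm},
$\La(\xi\w\mu)=i_{J\xi}\mu=\La L\,\s_-\mu$, so $\s_+\mu$ is primitive too. The
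splitting in \eqref{sdef} is therefore orthogonal, and $\s_+$ is $\xi\w$
followed by orthogonal projection to the primitive forms. Since $i_\xi$
preserves primitivity, it is the adjoint of $\s_+$. Finally, \eqref{Lnorm} gives
$|\xi\w\mu|^2=|\s_+\mu|^2+h\,|\s_-\mu|^2$, and we substitute this in
\eqref{derham}.
\end{proof}

\subsection{The differential operators}

Let $\CP^k$ be the space of smooth primitive $k$-forms. In a Darboux chart, $L$
and $\La$ have constant coefficients. So do $i_{Jdx^j}=[\La,dx^j\w\,]$ and hence
$\s_\pm(dx^j)$. The partial derivatives $\pa_jB$ of a form $B\in\CP^k$ are thus
primitive, and applying Lemma \ref{split} to $dB=\sum_j dx^j\w\pa_jB$ we obtain
\begin{equation}\label{ddef}
dB=\dpp B+L\,\dpm B~,\qquad
\pa_\pm B=\sum_j\s_\pm(dx^j)\,\pa_jB\in\CP^{k\pm1}~.
\end{equation}
The first equation forces $\dpm B=\La\,dB/(n-k+1)$. Hence $\dpp$ and $\dpm$ are
independent of the chart and of the metric, and they are the operators of
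\cite{TY}. Their symbols are $\s_+(\xi)$ and $\s_-(\xi)$.

\begin{lem}\label{iscomplex}
The sequence \eqref{complex} is a complex.
\end{lem}

\begin{proof}
Contractions anticommute and partial derivatives commute, so $\dpm^2=0$ by
\eqref{ddef}. Since $d$ commutes with $L$, it follows that
\[
0=d^2B=\dpp^2B+L\,(\dpm\dpp+\dpp\dpm)B~.
\]
The two terms are orthogonal, so both vanish. Thus $\dpp^2=0$, and
$\dpm\dpp=-\dpp\dpm$ on $\CP^{n-1}$, where $L$ is injective. This gives
$\dpp\dpm\dpp=-\dpp^2\dpm=0$ on $\CP^{n-1}$ and $\dpm\dpp\dpm=-\dpp\dpm^2=0$ on
$\CP^n$.
\end{proof}

\subsection{Exactness of the symbol sequence}

The symbol sequence of \eqref{complex} at $\xi$ is obtained by replacing $\CP^k$
with $P^k$ and $\pa_\pm$ with $\s_\pm(\xi)$. It is a complex by Lemma
\ref{iscomplex}, and ellipticity means that it is exact whenever $\xi\ne0$.

\begin{thm}[Tseng--Yau]\label{main}
On any symplectic manifold $(M^{2n},\om)$, the complex \eqref{complex} is
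elliptic.
\end{thm}

\begin{proof}
We may take $|\xi|=1$. To prove exactness at a given term, it suffices to show
that an element $\mu$ killed by the outgoing map and by the adjoint of the
incoming map is zero.

\emph{Upper row, $k<n$.} Here $\s_+\mu=0$ and $i_\xi\mu=0$. As $h\ge2$,
\eqref{key} and \eqref{derham} give
$|\mu|^2=\frac1h|i_{J\xi}\mu|^2\le\frac12|\mu|^2$. So $\mu=0$.

\emph{Upper row, $k=n$.} Here $\s_+\s_-\mu=0$ and $i_\xi\mu=0$. The form
$\s_-\mu=i_{J\xi}\mu\in P^{n-1}$ is killed by $\s_+$, and also by $i_\xi$ since
contractions anticommute. It vanishes by the previous case. As
$\s_+\mu\in P^{n+1}=0$, all three terms on the right of \eqref{key} vanish. So
$\mu=0$.

\emph{Lower row.} By Lemma \ref{split}, the maps between $P^{k-1}$ and $P^k$
satisfy
\[
\s_-(\xi)^*=\frac1h\,\s_+(J\xi)~,\qquad\s_+(\xi)^*=-h\,\s_-(J\xi)~,
\]
and so $(\s_+(\xi)\s_-(\xi))^*=-\s_+(J\xi)\s_-(J\xi)$. Up to non-zero factors,
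the adjoint of the symbol sequence at $\xi$ is therefore the symbol sequence at
$J\xi$, with the rows interchanged. Exactness along the lower row for $\xi$ thus
follows from exactness along the upper row for $J\xi$.
\end{proof}

The identity \eqref{key} also gives a quantitative statement, since
$|i_{J\xi}\mu|\le|\xi|\,|\mu|$.

\begin{cor}\label{bound}
For $0\le k<n$ and $\mu\in P^k$,
\[
|\s_+(\xi)\mu|^2+|\s_+(\xi)^*\mu|^2\ \ge\ \frac{n-k}{n-k+1}\,|\xi|^2|\mu|^2~.
\]
\end{cor}

\section{Properties of the Primitive Cohomologies}

From now on $M$ is compact without boundary. For $0\le k\le n$, let $PH^k_+(M)$
and $PH^k_-(M)$ be the cohomologies of \eqref{complex} at $\CP^k$ in the upper
and the lower row. In the notation of \cite{TY}, these are $PH^k_{\dpp}(M)$ and
$PH^k_{\dpm}(M)$ for $k<n$, and $PH^n_{dd^\La}(M)$ and $PH^n_{d+d^\La}(M)$ for
$k=n$. Formal adjoints are taken on primitive forms, for the inner product
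$(B,B')=\int_M\langle B,B'\rangle\,\om^n/n!\,$.

\subsection{Harmonic forms and finiteness}

We use the following standard theorem \cite[Ch.~IV, \S4]{Wells}. If $\Delta$ is
a formally self-adjoint elliptic differential operator on a vector bundle over
$M$, then $\ker\Delta$ is finite dimensional, and the space of smooth sections
is $\ker\Delta\oplus\im\Delta$.

At the term of \eqref{complex} that defines $PH^k_\pm(M)$, let $S$ be the
incoming operator and $T$ the outgoing one. The space of \emph{harmonic forms}
there is $\CH^k_\pm=\ker T\cap\ker S^*$.

\begin{thm}\label{hodge}
For $0\le k\le n$, the space $\CH^k_\pm$ is finite dimensional, and there is an
orthogonal decomposition
\[
\CP^k=\CH^k_\pm\oplus\im S\oplus\im T^*~.
\]
Consequently $PH^k_\pm(M)\cong\CH^k_\pm$ is finite dimensional.
\end{thm}

\begin{proof}
As in \cite{TW1}, let $\Delta=(SS^*)^p+(T^*T)^q$, with $(p,q)=(1,1)$ for $k<n$,
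$(2,1)$ at the upper $\CP^n$ and $(1,2)$ at the lower $\CP^n$. These exponents
balance the orders of the two summands. If $s$ and $t$ are the symbols of $S$
and $T$, the symbol of $\Delta$ is $\pm[(ss^*)^p+(t^*t)^q]$. Its kernel is
$\ker s^*\cap\ker t$, which is zero by Theorem \ref{main}. So $\Delta$ is
elliptic.

Integration by parts gives $\ker\Delta=\CH^k_\pm$, and clearly
$\im\Delta\subset\im S+\im T^*$. Hence $\CH^k_\pm$ is finite dimensional and the
three spaces span $\CP^k$. They are orthogonal by the definition of $\CH^k_\pm$
and because $TS=0$. As $\ker T$ is the orthogonal complement of $\im T^*$, it
equals $\CH^k_\pm\oplus\im S$.
\end{proof}

\subsection{Duality of $PH_+(M)$ and $PH_-(M)$}

The symmetry used for the lower row holds for the operators as well as for their
symbols. Extend $J$ to an orthogonal automorphism of the exterior algebra. It
fixes $\om$ and so preserves primitivity. It also satisfies $J^2=(-1)^k$ on
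$k$-forms and $i_\xi J=-J\,i_{J\xi}$.

\begin{lem}\label{conj}
Let $1\le k\le n$ and $h=n-k+1$. Then $\dpp^*J=h\,J\dpm$ on $\CP^k$, and
$\dpp J=h\,J\dpm^*$ on $\CP^{k-1}$.
\end{lem}

\begin{proof}
For $\nu\in P^{k-1}$ and $\mu\in P^k$, Lemma \ref{split} gives
\[
\langle\s_+\nu,J\mu\rangle=\langle\nu,i_\xi J\mu\rangle
=-h\,\langle\nu,J\s_-\mu\rangle~.
\]
The bilinear form $\langle\,\cdot\,,J\,\cdot\,\rangle$ is the one induced by
$\om^{-1}$. Like $\s_\pm(dx^j)$ and $\om^n$, it has constant coefficients in a
Darboux chart. For $B\in\CP^{k-1}$ supported in such a chart and $B'\in\CP^k$,
integration by parts in \eqref{ddef} therefore gives
$(\dpp B,JB')=h\,(B,J\dpm B')$. This proves the first formula. Its adjoint is
$J^{-1}\dpp=h\,\dpm^*J^{-1}$, which is equivalent to the second.
\end{proof}

\begin{prop}\label{dual}
For $0\le k\le n$, $J$ maps $\CH^k_-$ onto $\CH^k_+$. Hence
$PH^k_+(M)\cong PH^k_-(M)$.
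\end{prop}

\begin{proof}
For $k<n$ this is immediate from Lemma \ref{conj} and Theorem \ref{hodge}. On
$\CP^n$ we have $\dpp^*J=J\dpm$. Since $J^2=(-1)^k$ on $k$-forms, this implies
$\dpm J=-J\dpp^*$, and so $\dpp\dpm J=-J(\dpp\dpm)^*$. Thus $J$ maps
$\ker\dpm\cap\ker(\dpp\dpm)^*$ onto $\ker\dpp^*\cap\ker\dpp\dpm$.
\end{proof}

The two copies of $\CP^k$ occupy positions $k$ and $2n+1-k$ in \eqref{complex},
and these have opposite parity.

\begin{cor}
The complex \eqref{complex} has index zero.
\end{cor}

\section{Example: The flat torus}

Let $M=\mathbb{R}^{2n}/(2\pi\mathbb{Z})^{2n}$, with $e_j=dx^j$, and let
$1\le k<n$. The Laplacian $\dpp\dpp^*+\dpp^*\dpp$ acts on the Fourier modes
$\mu\cos(\xi\cdot x)$ and $\mu\sin(\xi\cdot x)$, where $\xi\in\mathbb{Z}^{2n}$
and $\mu\in P^k$, by applying $\s_+\s_+^*+\s_+^*\s_+$ to $\mu$. By Corollary
\ref{bound}, the harmonic forms are the constant ones, and all the other
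eigenvalues are at least $(n-k)/(n-k+1)$.

Now take $\xi=e_1$ and $\mu=e_2\w e_4\w\cdots\w e_{2k}$. Then $\mu$ is primitive
and $|i_{J\xi}\mu|=|\mu|$, so \eqref{key} gives equality in Corollary
\ref{bound}. The constant there is thus the best possible for $1\le k<n$, and it
is the smallest positive eigenvalue of the $\dpp$-Laplacian on this torus.

\end{document}
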